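\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cor}{cor}

\title{Short proofs of the existence theorems for superinvolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elduque and Villa showed that a central division superalgebra with
nonzero odd part has no superinvolution of the first kind, and they
obtained graded versions of the Albert and Albert-Riehm Theorems.
Short proofs of these three results are given here, over any field of
characteristic not $2$. The first one is a dimension count: congruence
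by an invertible odd element interchanges symmetric and skew elements.
The classical theorems are not assumed, and they appear as special
cases.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Two classical results decide when a central simple algebra
carries an involution. For involutions of the first kind, any linear
antiautomorphism guarantees that there is one (Albert's Theorem, see
\cite{alb,scharl}). For those of the second kind, the only obstruction
is the Brauer class of the corestriction (the Albert-Riehm Theorem,
see \cite{riehm,scharl}).

In a superalgebra $A=A_0\oplus A_1$, the corresponding maps are the
superinvolutions, which obey the sign rule $(xy)^*=(-1)^{xy}y^*x^*$.
They are a standard way to construct simple Lie and Jordan
superalgebras, and Racine \cite{racine} described them by means of
hermitian superforms. The question of their existence on a central
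simple superalgebra $A$ was settled by Elduque and Villa \cite{ev},
with three theorems. First, there is no superinvolution of the first
kind if the division superalgebra underlying $A$ has nonzero odd part
(Theorem \ref{th:first} below). Second, if $A$ has a linear
superantiautomorphism, then it has one whose square is the grading
automorphism (Theorem \ref{th:albert}). Third, $A$ has a
superinvolution of the second kind exactly when its corestriction is
trivial in the Brauer-Wall group (Theorem \ref{th:second}). The last
two questions were also studied by Jaber \cite{jaber1,jaber2}.

The proofs in \cite{ev} treat even and odd types separately. They use
the description of superinvolutions by superforms, an induction on the
degree through centralizers of subfields, a graded Skolem-Noether
Theorem, the computation of a quaternion superalgebra equivalent to
the corestriction, and both classical theorems. Our aim is to prove
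the three results in full without any of these tools.

The key observation is that, for any superinvolution $*$ and any
invertible odd element $u$,
\[
(u^*xu)^*=-u^*x^*u .
\]
So in each of $A_0$ and $A_1$ the symmetric and the skew elements form
spaces of equal dimension. But if $A_0$ is simple, then on one of the
two components $*$ is a disguised form of matrix transposition, whose
eigenspaces have different dimensions. This proves the first theorem.
The same fact about transposition provides an eigenvector, from which
the second theorem follows. For the third, the superinvolution is read
off from a single homogeneous vector in a module for the
corestriction.

Several ingredients are borrowed. The fact about transposition (Lemma
\ref{le:transpose}) is classical in substance: up to a scalar, the
operator in it is the one that Cortella and Tignol \cite{ct} attach to
an antiautomorphism. For short proofs of the ungraded Albert Theorem
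see also \cite{becher,bg}. The plan of making a superantiautomorphism
linear over the center of the even part, and of using the first
theorem to finish the second, comes from \cite{ev}. The proof of the
third theorem is a graded version, written with modules, of the
argument with one-sided ideals in \cite[\S 3.B]{kmrt} (compare with
\cite{first}). The dimension count that proves the first theorem seems
to be new.

\smallskip

Section 2 fixes the notation, lists the standard facts that are
assumed, and proves two lemmas on matrices. Section 3 contains the
nonexistence theorem, and Section 4 the graded Albert Theorem.
Superinvolutions of the second kind are treated in Section 5, which
does not depend on Sections 3 and 4.

\section{Basic Concepts}

\subsection{Definitions and Notations}

All fields have characteristic different from $2$, and all algebras
are associative, unital and finite dimensional. A \emph{superalgebra}
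over a field $F$ is an $F$-algebra $A=A_0\oplus A_1$ graded modulo
$2$. In an exponent of $-1$, a homogeneous element stands for its
degree. The \emph{grading automorphism} $\nu$ is $\id$ on $A_0$ and
$-\id$ on $A_1$. For invertible $a$ we put $\Int(a)(x)=axa^{-1}$, with
no sign. This is a graded automorphism if $a$ is homogeneous.

We call $A$ a \emph{central simple superalgebra} (CSS) if it has
exactly two graded ideals and its graded center is $F$. In particular,
the even elements of its ordinary center $Z(A)$ are scalars. A CSS is
of \emph{even type} if $Z(A)=F$, and of \emph{odd type} otherwise. It
is a \emph{central division superalgebra} (CDS) if its nonzero
homogeneous elements are invertible. The superopposite superalgebra
$A^s$ is $A$ with the product $x\cdot y=(-1)^{xy}yx$. The graded
tensor product $\wotimes$ has the product
$(x\otimes y)(x'\otimes y')=(-1)^{yx'}xx'\otimes yy'$.

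A \emph{superantiisomorphism} is an additive bijection $\sigma$ that
preserves degrees and satisfies
$\sigma(xy)=(-1)^{xy}\sigma(y)\sigma(x)$ for homogeneous $x,y$. One
from $A$ to itself is a \emph{superantiautomorphism}, and it is a
\emph{superinvolution} if also $\sigma^2=\id$. It is \emph{of the
first kind} if it is linear over the ground field. Let $K=F(\theta)$
be a quadratic field extension, with conjugation
$\alpha\mapsto\bar\alpha$ and $\bar\theta=-\theta$. A superinvolution
of a CSS over $K$ is a \emph{$K/F$-superinvolution} if
$(\alpha x)^*=\bar\alpha x^*$ for all $\alpha\in K$.

For a CDS $\Delta$, we write $M_{p|q}(\Delta)$ for $M_{p+q}(\Delta)$
with the following grading. A matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with
diagonal blocks of sizes $p$ and $q$, has degree $i$ if the entries of
$a,d$ are in $\Delta_i$ and those of $b,c$ are in $\Delta_{i+1}$.

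Apart from the existence of splitting fields, we assume the following
standard facts.
\begin{enumerate}
\item[(a)] (Skolem-Noether) A linear automorphism of an ungraded
central simple algebra is inner \cite[(1.4)]{kmrt}.
\item[(b)] (Wedderburn) Any CSS is isomorphic to $M_{p|q}(\Delta)$,
with $p\geq1$, for a CDS $\Delta$ which is unique up to isomorphism
(see \cite[\S 2.1]{ek} or \cite[\S 1.4]{hazrat}).
\item[(c)] The graded tensor product of two CSSs is a CSS. A CSS $C$
over $F$ is trivial in the Brauer-Wall group $BW(F)$, written
$C\sim1$, if and only if $C\simeq\End_F(W)$ for a graded vector space
$W$ (see \cite[Chap.~IV]{lam}).
\end{enumerate}
If $0\neq u\in\Delta_1$, conjugation by $\diag(I_p,uI_q)$ gives
$M_{p|q}(\Delta)\simeq M_{p+q|0}(\Delta)$. Hence, \emph{whenever we
write $A=M_{p|q}(\Delta)$, we assume that $q=0$ or $\Delta_1=0$.}

\subsection{Two lemmas on matrices}

Let $\sigma:\Delta\to\Delta'$ be a superantiisomorphism of CDSs, and
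let $\beta$ be a nonzero scalar. For a matrix $x$ over $\Delta$, put
$x^\dagger=\sigma(x)^t$, where $\sigma$ is applied to each entry and
$t$ denotes transposition. Define
\begin{equation}\label{eq:sigmabeta}
\sigma_\beta:M_{p|q}(\Delta)\longrightarrow M_{p|q}(\Delta'),\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto
\begin{pmatrix}a^\dagger&-\beta^{-1}c^\dagger\\
\beta b^\dagger&d^\dagger\end{pmatrix}.
\end{equation}
This is a superantiisomorphism. If $q=0$, this follows from the sign
rule for $\sigma$, entry by entry. If $\Delta_1=0$, it follows from
$(xy)^\dagger=y^\dagger x^\dagger$ by block multiplication, and the
sign for two odd matrices is $-\beta^{-1}\beta=-1$.

\begin{lemma}\label{le:reduce}
Let $A=M_{p|q}(\Delta)$ be a CSS.
\begin{enumerate}
\item[(i)] If $A$ has a linear superantiautomorphism, so does
$\Delta$.
\item[(ii)] If $\Delta$ has a linear superantiautomorphism with square
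$\nu$, so does $A$.
\item[(iii)] If the ground field is $K$ and $\Delta$ has a
$K/F$-superinvolution, so does $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take for $\sigma$ the identity map $\Delta\to\Delta^s$.
Composing $\sigma_1$ with a linear superantiautomorphism of $A$ gives
$A\simeq M_{p|q}(\Delta^s)$, so $\Delta\simeq\Delta^s$ by (b).

If $\Delta'=\Delta$, then $\sigma_\beta^2$ applies $\sigma^2$ to every
entry, and multiplies the block $b$ by $-\sigma(\beta)/\beta$ and the
block $c$ by $-\beta/\sigma(\beta)$. Take $\beta=1$ for (ii) and
$\beta=\theta$ for (iii).
\end{proof}

The second lemma involves no grading.

\begin{lemma}\label{le:transpose}
Let $B$ be a central simple algebra of dimension $n^2$ over a field
$E$, let $\tau$ be an $E$-linear antiautomorphism of $B$, and let
$b\in B^\times$. Put $f(x)=\tau(x)b$, and suppose that $f^2$ is the
left multiplication by an element of $B$. Then there is
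$\lambda\in E^\times$ such that
\[
\dim_E\ker(f-\lambda)=\tfrac12n(n+1),\qquad
\dim_E\ker(f+\lambda)=\tfrac12n(n-1).
\]
\end{lemma}
\begin{proof}
Extend scalars to an algebraic closure of $E$. Then $B$ becomes a
matrix algebra and, by (a), $\tau(x)=gx^tg^{-1}$ for some invertible
$g$. Thus $f(gy)=gy^tk$, where $k=g^tg^{-1}b$. So left multiplication
by $g$ conjugates $f$ to the map $y\mapsto y^tk$. The square
$y\mapsto k^tyk$ of this map is therefore a left multiplication too,
and $y=1$ shows that it is the multiplication by $k^tk$. Hence $yk=ky$
for all $y$, and $k$ is a nonzero scalar $\lambda$.

Therefore $f$ is conjugate to $\lambda$ times the transposition, and
its eigenspaces have the stated dimensions. Besides,
$f^2=\lambda^2\,\id$, so $\lambda^2\in E$. If $\lambda$ were not in
$E$, the characteristic polynomial of $f$ would be a power of the
irreducible polynomial $X^2-\lambda^2$, and $\lambda$ and $-\lambda$
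would have the same multiplicity. Hence $\lambda\in E$.
\end{proof}

\section{Superinvolutions of the first kind}

\noindent In this section $A=M_{n|0}(\Delta)$ is a CSS over $F$ with
$\Delta_1\neq0$. Then $A$ contains an invertible odd element $u$, and
$A_1=A_0u$. Since $\Delta_0$ is a division algebra,
$A_0=M_n(\Delta_0)$ is central simple over the field $E=Z(A_0)$.

\begin{lemma}\label{le:center}
If $\sigma$ is an $F$-linear superantiautomorphism of $A$, then
$\sigma$ or $\Int(u)\circ\sigma$ restricts to an $E$-linear
antiautomorphism of $A_0$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the restriction of $\Int(u)$ to $E$. As $u^2\in A_0$,
we have $\gamma^2=\id$. An element fixed by $\gamma$ commutes with
$A_0$ and with $u$, so it lies in $F$. Hence $E/F$ is a Galois
extension with group generated by $\gamma$, and $\sigma|_E$ is $\id$
or $\gamma$.
\end{proof}

\begin{theorem}\label{th:first}
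A CSS whose underlying CDS has nonzero odd part has no superinvolution
of the first kind.
\end{theorem}
\begin{proof}
Suppose that $*$ is one. By Lemma \ref{le:center}, there is
$v\in\{1,u\}$ such that $\tau(x)=vx^*v^{-1}$ is an $E$-linear
antiautomorphism of $A_0$. Let $i$ be the degree of $v$, and let
$b=v(v^*)^{-1}\in A_0^\times$. For $x\in A_0$,
\[
(xv^*)^*=vx^*=\tau(x)b\,v^* .
\]
So the $F$-linear bijection $A_0\to A_i$, $x\mapsto xv^*$, transforms
the map $f(x)=\tau(x)b$ into $*$. In particular $f^2=\id$, and Lemma
\ref{le:transpose} applies, with $\lambda=\pm1$. It follows that the
symmetric and the skew elements of $A_i$ form $F$-subspaces of
different dimensions.

However, $x\mapsto u^*xu$ is an $F$-linear bijection of $A_i$, and
\[
(u^*xu)^*=(-1)^{i+1}(xu)^*u=(-1)^{i+1}(-1)^iu^*x^*u=-u^*x^*u .
\]
So it interchanges these two subspaces, a contradiction.
\end{proof}

\begin{remark}
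If $A=M_{p|q}(\Delta)$ with $\Delta_1=0$, then $Z(A)=F$, and either
$A_1=0$ or $Z(A_0)\simeq F\times F$. Thus Theorem \ref{th:first}
covers every CSS of odd type, and every CSS of even type such that
$A_1\neq0$ and $Z(A_0)$ is a field. These are the two nonexistence
theorems of \cite[\S 3]{ev}.
\end{remark}

\section{The graded Albert theorem}

\noindent Throughout this section, superantiautomorphisms are
$F$-linear.

\begin{theorem}\label{th:albert}
\textbf{\emph{(Graded Albert Theorem)}}\quad
If a CSS over $F$ has a superantiautomorphism, then it has a
superantiautomorphism $\varphi$ with $\varphi^2=\nu$.
\end{theorem}
\begin{proof}
By Lemma \ref{le:reduce}(i) and (ii), it is enough to consider a CDS
$\Delta$ with a superantiautomorphism $\sigma$. We may assume that
$\sigma|_{\Delta_0}$ is linear over $E=Z(\Delta_0)$. Indeed, $E=F$ if
$\Delta_1=0$, and otherwise Lemma \ref{le:center} applies.

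By (a), there is $b\in\Delta_0^\times$ with $\sigma^2=\Int(b)$ on
$\Delta_0$. The map $f(x)=\sigma(x)b$ on $\Delta_0$ satisfies
$f^2(x)=\sigma(b)\sigma^2(x)b=\sigma(b)bx$. By Lemma
\ref{le:transpose}, there are $\lambda\in E^\times$ and
$0\neq a\in\Delta_0$ with $\sigma(a)b=\lambda a$. Put
$\varphi=\Int(a^{-1})\circ\sigma$. This superantiautomorphism of
$\Delta$ fixes $E$ elementwise, and on $\Delta_0$ we have
\[
\varphi^2=\Int\bigl(a^{-1}\sigma(a)b\bigr)=\Int(\lambda)=\id .
\]
If $\Delta_1=0$, the proof is complete.

Otherwise, take $0\neq u\in\Delta_1$ and write $\varphi^2(u)=\mu u$
with $\mu\in\Delta_0^\times$. The algebra automorphism $\varphi^2$
fixes $\Delta_0$ elementwise. Applying it to $uxu^{-1}$, for
$x\in\Delta_0$, shows that $\mu$ commutes with
$u\Delta_0u^{-1}=\Delta_0$, so $\mu\in E$. Applying it to the nonzero
even element $u\varphi(u)$ gives
\[
u\varphi(u)=\mu u\,\varphi(\mu u)=\mu\,u\varphi(u)\,\mu
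=\mu^2u\varphi(u).
\]
Hence $\mu=\pm1$. As $\Delta_1=\Delta_0u$, this means that $\varphi^2$
is $\id$ or $\nu$, and Theorem \ref{th:first} rules out $\id$.
\end{proof}

The remaining cases of the existence problem for the first kind, also
solved in \cite{ev}, now reduce to a matrix computation. The next
result is not used elsewhere in the paper.

\begin{corollary}
A CSS $A=M_{p|q}(\Delta)$ over $F$ has a superinvolution of the first
kind if and only if $\Delta_1=0$, $\Delta$ has an $F$-linear
antiautomorphism, and at least one of the following holds:
$\Delta\neq F$, $p=q$, or $pq$ is even.
\end{corollary}
\begin{proof}
The first two conditions are necessary by Theorem \ref{th:first} and
Lemma \ref{le:reduce}(i), so assume them. By Theorem \ref{th:albert},
$\Delta$ has an $F$-linear involution $\sigma$. The map
$\varphi=\sigma_1$ in \eqref{eq:sigmabeta} satisfies
$\varphi^2=\nu=\Int(z)$, where $z=\diag(I_p,-I_q)$. By (a), any
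superantiautomorphism of $A$ has the form $\Int(g)\circ\varphi$. Here
$\Int(g)$ commutes with $\nu$, so $\nu(g)\in Fg$ and $g$ is
homogeneous. The square of $\Int(g)\circ\varphi$ is
$\Int(g\varphi(g)^{-1}z)$. So we must decide whether there is a
homogeneous invertible $g$ with $\varphi(g)\in Fzg$.

If $p=q$, then
$g=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ is a
solution. If $p\neq q$, no odd element is invertible, so
$g=\diag(g_1,g_2)$. The condition is then $g_1^\dagger=\epsilon g_1$
and $g_2^\dagger=-\epsilon g_2$, where necessarily $\epsilon=\pm1$.
It can be met exactly when there is an invertible skew-hermitian
matrix of size $p$ or $q$ (size $0$ being allowed). This happens if
and only if $pq$ is even or $\sigma\neq\id$. Finally, $\sigma\neq\id$
if and only if $\Delta\neq F$.
\end{proof}

\section{Superinvolutions of the second kind}

\noindent Let $A$ be a CSS over $K=F(\theta)$, and let $d=\dim_KA$.
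Denote by $\bar A=\{\bar x:x\in A\}$ a copy of the graded ring $A$,
with scalars acting by
$\bar\alpha\bar x=\overline{\alpha x}$.\footnote{The text of
\cite{ev} has $A^s$ as the ring underlying $\bar A$. The switch map
and the examples there require the usual definition, which is the one
given here. The order of the two tensor factors is immaterial.}
The CSS $T=\bar A\wotimes_KA$ has a semilinear graded automorphism of
order two, the switch
\[
\pi(\bar x\otimes y)=(-1)^{xy}\,\bar y\otimes x .
\]
The \emph{corestriction} of $A$ is
$C=\cor_{K/F}(A)=\{t\in T:\pi(t)=t\}$. Since
$T=C\oplus\theta C\simeq C\otimes_FK$, it is a CSS over $F$ of
dimension $d^2$. Endomorphisms of modules will be written on the
right.

\begin{theorem}\label{th:second}
\textbf{\emph{(Graded Albert-Riehm Theorem)}}\quad
A CSS $A$ over $K$ has a $K/F$-superinvolution if and only if
$\cor_{K/F}(A)\sim1$ in $BW(F)$.
\end{theorem}
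\begin{proof}
Let $*$ be a $K/F$-superinvolution. The formula
\[
m\cdot(\bar x\otimes y)=(-1)^{mx}x^*my
\]
makes $A$ a graded right $T$-module, and
\[
\bigl(m\cdot(\bar x\otimes y)\bigr)^*=(-1)^{xy+my}\,y^*m^*x
=m^*\cdot\pi(\bar x\otimes y).
\]
So the graded $F$-subspace $W=\{m\in A:m^*=m\}$ is a $C$-module. As
$A=W\oplus\theta W$, its dimension is $d$. The homomorphism
$C\to\End_F(W)$ is injective because $C$ is simple, and both sides
have dimension $d^2$. Hence $C\sim1$.

Conversely, let $C=\End_F(W)$ for a graded vector space $W$, so that
$\dim_FW=d$. Write $A=M_{p|q}(\Delta)$, and let $e$ be the first
diagonal matrix unit, so $eAe\simeq\Delta$. The nonzero even
idempotent $\varepsilon=\bar e\otimes e$ lies in $C$, and
$\varepsilon T\varepsilon\simeq\bar\Delta\wotimes_K\Delta$, compatibly
with the switch maps. Thus
$\cor_{K/F}(\Delta)\simeq\varepsilon C\varepsilon
\simeq\End_F(W\varepsilon)$. By Lemma \ref{le:reduce}(iii), we may
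therefore assume that $A$ is a CDS.

The space $M=W\otimes_FK$ is a graded right module for
$T=C\otimes_FK$. Its conjugation $s$ fixes $W$ and satisfies
$s(mt)=s(m)\pi(t)$. Fix any nonzero homogeneous $w\in W$. The
$K$-linear map
\[
A\longrightarrow M,\qquad y\mapsto w(1\otimes y),
\]
has a graded kernel, which contains no invertible element. So it is
injective, and it is bijective because $\dim_KM=d$. Hence the equation
\begin{equation}\label{eq:star}
w(\bar x\otimes1)=w(1\otimes x^*)
\end{equation}
defines a map $*:A\to A$, which is semilinear and preserves degrees.
For homogeneous $x,y$,
\[
\begin{split}
w\bigl(1\otimes(xy)^*\bigr)&=w(\bar x\otimes1)(\bar y\otimes1)
=w(1\otimes x^*)(\bar y\otimes1)\\
&=(-1)^{xy}w(\bar y\otimes1)(1\otimes x^*)
=(-1)^{xy}w(1\otimes y^*x^*),
\end{split}
\]
so $(xy)^*=(-1)^{xy}y^*x^*$. Finally, applying $s$ to \eqref{eq:star}
gives
\[
w(1\otimes x)=w(\overline{x^*}\otimes1)=w(1\otimes x^{**}).
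\]
Therefore $x^{**}=x$, and $*$ is a $K/F$-superinvolution.
\end{proof}

\end{document}
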